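\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}
\newenvironment{Proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\SQ}{\mathscr{Q}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WY}{\widetilde{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sEnd}{\mathscr{E}nd\,}
\newcommand{\id}{\mathrm{id}}
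\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}

\title{A sharp bound for the smoothing of ropes over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\geq 1$. We prove that every rope of multiplicity $n$ with conormal bundle of degree $-d$, over any smooth irreducible projective curve of genus $g$, is smoothable if $2d>(n-1)^2(g-1)$, and that otherwise the general such rope is not smoothable. No cover of the support is assumed to exist. To obtain this we show that the same inequality is necessary and sufficient for a general vector bundle of rank $n-1$ and degree $-d$ on a general curve of genus $g$ to be the trace zero module of a smooth irreducible cover. This answers, for general curves, a question of Deopurkar and Patel. For ribbons we also determine exactly which ones are smoothable.
\end{abstract}

\maketitle

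\section*{Introduction}

Let $Y$ be a smooth irreducible projective curve of genus $g$ and let $\SE$ be a vector bundle of rank $n-1$ on $Y$. A rope of multiplicity $n$ over $Y$, with conormal bundle $\SE$, is a scheme $\WY$ with reduced part $Y$ in which the ideal of $Y$ has square zero and is isomorphic to $\SE$. If $\deg\SE=-d$ we say that $\WY$ has \emph{type} $(g,n,d)$. The ropes of multiplicity two are the ribbons of Bayer and Eisenbud \cite{BE}. A rope is \emph{smoothable} if it is the special fiber of a flat projective family, over a smooth curve, whose other fibers are smooth and irreducible. These are the ropes that can be used to study smooth curves by degeneration.

Gonz\'alez \cite[Theorem 5.3]{Gon} proved that a ribbon of arithmetic genus at least $3$ is smoothable if $\SE$ is the trace zero module of a smooth irreducible double cover of $Y$. He deduced that all ribbons with $d\geq\max\{g,4-2g\}$ are smoothable. Gallego, Gonz\'alez and Purnaprajna \cite{GGP} extended the first statement to every multiplicity and removed the bound on the arithmetic genus. Dr\'ezet \cite{Dre} studied the deformations of ribbons to curves with two smooth components. Over $\PP^1$ every rope of nonnegative arithmetic genus is smoothable, by \cite{GGP} for $n=3$ and by Ballico, Gasparim and K\"oppe \cite{BGK} for higher multiplicity.

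When $g\geq1$ and $n\geq 3$ the existence of a cover with a given trace zero module is a hard condition to check. A general bundle satisfies it when $d$ is large enough. This is due to Kanev \cite{Kan} for $n\leq5$ and to Deopurkar and Patel \cite[Theorem 1.5]{DP} for all $n$. Our main result replaces the hypothesis on covers by a numerical one, which is optimal for every genus and multiplicity.

\begin{theorem}\label{main.0}
Let $g\geq1$, $n\geq2$ and $d$ be integers.
\begin{enumerate}
\item If $2d>(n-1)^2(g-1)$, then every rope of type $(g,n,d)$ is smoothable.
\item If $2d\leq(n-1)^2(g-1)$, then the general rope of type $(g,n,d)$ is not smoothable.
\end{enumerate}
\end{theorem}

In part (1) the curve, the conormal bundle and the rope structure are all arbitrary. For ribbons the bound is $d\geq g/2$. Part (2) is a dimension count. Part (1) is obtained by specialization from the following statement, whose proof occupies most of the paper.

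\begin{theorem}\label{dominance.0}
Let $g\geq1$ and $n\geq2$. A general vector bundle of rank $n-1$ and degree $-d$ on a general curve $Y$ of genus $g$ is the trace zero module of a smooth irreducible cover of $Y$ if and only if $2d>(n-1)^2(g-1)$.
\end{theorem}

For $g\geq2$, the covers in question depend on $2d$ parameters and the stable bundles on $(n-1)^2(g-1)+1$. Deopurkar and Patel \cite[\S1.1]{DP} asked whether the map from the Hurwitz space to the moduli space of bundles is dominant as soon as these dimensions allow it. Theorem \ref{dominance.0} says that it is, if $Y$ is general. That the map is defined for every $d>0$ was proved by Coskun, Larson and Vogt \cite{CLV1}.

For ribbons we can also decide each individual case, including those below the bound.

\begin{theorem}\label{ribbons.0}
A ribbon with conormal bundle $\SE$ over a smooth irreducible projective curve $Y$ is smoothable if and only if $H^0(\SE^{-2})\neq0$ and $\SE\not\simeq\SO_Y$.
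\end{theorem}

We do not obtain such a criterion for $n\geq3$, and we do not know whether Theorem \ref{dominance.0} holds on every curve $Y$.

The proof of Theorem \ref{dominance.0} goes as follows. In Section \ref{sec.covers} we attach to a cover a bundle $\ST$ of rank $(n-1)^2$ and degree $2d$, and we reduce the theorem to the construction of one cover of a nodal curve with $H^1(\ST)=0$. The nodal curve will be a tree of elliptic curves, and the covers of its components will be obtained from \'etale covers by identifying pairs of points. In Section \ref{sec.collisions} we let groups of $n-1$ or $n$ of the resulting nodes collide and compute the limit of $\ST$. The first kind of collision serves for $n$ odd and the second for $n$ even. Section \ref{sec.elliptic} contains the vanishing statements on elliptic curves, and the three theorems are proved in Section \ref{sec.smoothing}.

Several ideas come from earlier work. The degeneration to nodal covers of elliptic curves, and the use of translations to force divisibility of the degree of a destabilizing subbundle, are taken from \cite[Proposition 4.2]{CLV1} and \cite{CLV2}. Our first collision is a counterpart of the attachment of rational normal curves in \cite{DP}. Specialization of the conormal bundle was used over $\PP^1$ in \cite{GGP} and \cite{BGK}.

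\medskip
\noindent\emph{Conventions.} The ground field $k$ is algebraically closed of characteristic zero. We write $r=n-1$ throughout. A cover is a finite flat morphism $\pi\colon X\to Y$ of degree $n$, and we identify its trace zero module with $\pi_*\SO_X/\SO_Y$.

\section{Preliminaries}

\begin{noname}\label{ropes}
Let $\mathfrak B$ be the stack of pairs $(Y,\SE)$, where $Y$ is a smooth irreducible projective curve of genus $g$ and $\SE$ has rank $r$ and degree $-d$. It is smooth and irreducible of dimension $(r^2+3)(g-1)$.

To give a rope over $Y$ with conormal bundle $\SE$ is the same as to give an extension $0\to\SE\to\SG\to\Omega_Y\to0$. The structure sheaf of the rope is $\SO_Y\times_{\Omega_Y}\SG$, and this construction works in families (see \cite[\S1]{BE}, \cite[\S1]{Gon}). Let $\mathfrak R$ be the stack of pairs $(Y,\SE)$ together with such an extension. Its groupoid of $k$-points is the groupoid of ropes of type $(g,n,d)$.

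Locally on $\mathfrak B$ the cohomology of $T_Y\otimes\SE$ is computed by a complex $K^0\to K^1$ of vector bundles, and $\mathfrak R$ is the quotient $[K^1/K^0]$. So $\mathfrak R\to\mathfrak B$ is smooth and surjective, with irreducible fibers of dimension $-\chi(T_Y\otimes\SE)=3r(g-1)+d$. Hence $\mathfrak R$ is irreducible. The ropes it parametrizes have arithmetic genus $p_a=n(g-1)+d+1$, and
\begin{equation}\label{dimR}
\dim\mathfrak R=(r^2+3n)(g-1)+d=(3p_a-3)+r^2(g-1)-2d .
\end{equation}
\end{noname}

\begin{noname}\label{curves}
Proper curves, with no restriction on their singularities, form an algebraic stack $\mathfrak C$, locally of finite type over $k$, and any family of them is projective \'etale locally on the base \cite{Stacks}. The smooth connected curves of genus $p_a\geq0$ form an open substack $\mathfrak M$ of dimension $3p_a-3$. A rope of arithmetic genus $p_a$ is smoothable if and only if it lies in the closure of $\mathfrak M$ in $\mathfrak C$. In particular the smoothable ropes form a closed subset of $\mathfrak R$.
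\end{noname}

\begin{theorem}[{\cite[Corollary 2.7]{GGP}}]\label{GGP}
If $\SE$ is the trace zero module of a smooth connected cover of $Y$, then every rope over $Y$ with conormal bundle $\SE$ is smoothable.
\end{theorem}

\begin{lemma}\label{closure}
Suppose that $(Y,\SE)$ lies in the closure, in $\mathfrak B$, of the set of trace zero modules of smooth connected covers. Then every rope over $Y$ with conormal bundle $\SE$ is smoothable.
\end{lemma}

\begin{Proof}
The map $\mathfrak R\to\mathfrak B$ is open, so taking inverse images commutes with taking closures. Now apply Theorem \ref{GGP} and \ref{curves}.
\end{Proof}

\begin{noname}\label{elliptic}
We use two classical facts about an elliptic curve $C$. A semistable bundle of degree $0$ on $C$ is a successive extension of line bundles of degree $0$ \cite{At}. If $L$ is a line bundle of degree $n>0$, its theta group, which lifts the translations by the $n$-torsion subgroup $C[n]$, acts irreducibly on $H^0(L)$ \cite[\S1]{Mum}.
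\end{noname}

\section{Deformations of a cover and of its trace zero module}\label{sec.covers}

\begin{noname}\label{good}
Let $\mathbf B$ be the scheme of commutative and associative multiplications on $k\oplus k^r$ for which $(1,0)$ is the unit and $k^r$ is the kernel of the trace. The group $\mathrm{GL}_r$ acts on $\mathbf B$. Consider the algebras
\[
A_h=k[\theta]/(\theta^2-h)\times k^{n-2},\qquad h\in k .
\]
Every infinitesimal deformation of one of them has the same shape, with $h$ in the base ring. So this family induces a smooth morphism $\mathrm{GL}_r\times\mathbb A^1\to\mathbf B$. Its image $\mathbf B^\circ$ is a smooth open subscheme, in which the algebras isomorphic to $k^n$ form a dense orbit with finite stabilizers.

Let $Y$ be a connected projective curve with at most nodes. We call a cover $\pi\colon X\to Y$ \emph{good} if it is \'etale over the nodes and the generic points of $Y$ and each of its fibers is the spectrum of some $A_h$. A good cover with trace zero module $\SE$ is given by a section $\sigma$ of the bundle $\mathbf B^\circ_{\SE}\to Y$ with fiber $\mathbf B^\circ$ associated with $\SE$. We define
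\[
\ST=\sigma^*T_{\mathbf B^\circ_{\SE}/Y}.
\]
This is a vector bundle of rank $r^2$, compatible with base change. The action of $\mathrm{GL}_r$ gives a map $\sEnd\SE\to\ST$ which is an isomorphism where $\pi$ is \'etale. We regard sections of $\ST$ as rational endomorphisms of $\SE$.
\end{noname}

\begin{lemma}\label{localT}
Near a branch point write a good cover, formally, as the union of $\theta^2=h$ and $n-2$ trivial sheets. Let $\Pi$ be the projector of $\SE$ onto $\SO\theta$ along the part invariant under $\theta\mapsto-\theta$. Then
\[
\ST=\sEnd\SE+\SO\, h^{-1}\Pi
\]
near that point. Consequently $\deg\ST=-2\deg\SE$ and, if $r\geq2$, then $\SO_Y\cdot\id$ is a subbundle of $\ST$.
\end{lemma}

\begin{Proof}
Since $\mathrm{GL}_r\times\mathbb A^1\to\mathbf B^\circ$ is smooth, $\ST$ is generated by $\sEnd\SE$ and $\partial/\partial h$. Multiplying $\theta$ by $\lambda$ multiplies $h$ by $\lambda^2$, so $\Pi=\pm2h\,\partial/\partial h$. This gives the formula. The degree follows because $h$ is a local equation of the discriminant, a section of $(\det\SE)^{-2}$. Finally, a section of $\ST$ maps $\ker\Pi$, which has rank $r-1$, into $\SE$. So a scalar section has no pole if $r\geq2$.
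\end{Proof}

\begin{lemma}\label{smoothcover}
A good cover $X\to Y$ of a smooth curve is a limit of smooth, simply branched covers of $Y$. These are connected if $X$ is connected.
\end{lemma}

\begin{Proof}
\'Etale covers are rigid, so a formal deformation over $k[[t]]$ can be prescribed freely in the formal neighborhoods of the branch points. Take $\theta^2=h+t$ there and algebraize by Grothendieck's existence theorem. The last assertion follows from the semicontinuity of $h^0(\SO_X)$, since $X$ is reduced.
\end{Proof}

\begin{proposition}\label{reduction}
Suppose that some nodal curve of arithmetic genus $g$ has a connected good cover with $\deg\SE=-d$ and $H^1(\ST)=0$. Then there is a dense open subset of $\mathfrak B$ whose points are trace zero modules of smooth irreducible, simply branched covers.
\end{proposition}

\begin{Proof}
The obstructions to extending the section $\sigma$ along a deformation of the pair $(Y,\SE)$ lie in $H^1(\ST)$. So the map from good covers to pairs is smooth wherever $H^1(\ST)=0$. This vanishing is an open condition, and so are goodness and $h^0(\SO_X)=1$. A nodal curve with a vector bundle deforms to a smooth curve with a vector bundle, so we may assume that $Y$ is smooth. By Lemma \ref{smoothcover} we may then assume that $X$ is smooth, connected and simply branched. A smooth map is open and $\mathfrak B$ is irreducible.
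\end{Proof}

\section{Collisions of nodes}\label{sec.collisions}

In this section $n\geq3$ and $f\colon C\to Y$ is an \'etale cover, possibly disconnected, of a smooth irreducible projective curve. Let $\SE_0$ be its trace zero module, and put $\ST_0=\sEnd\SE_0$ and $\SN_0=\ST_0/\SO_Y\cdot\id$.

\begin{noname}\label{nodes}
Let $y\in Y$, let $z$ be a local parameter at $y$, and number the sheets of $C$ over $y$ from $0$ to $r$. The indicator functions $e_i$ of the sheets trivialize $\SE_0$ formally at $y$, with fiber
\[
U=(ke_0\oplus\dots\oplus ke_r)/k(e_0+\dots+e_r).
\]
We write endomorphisms of $U$ as matrices in the basis $e_1,\dots,e_r$, and $E_{ij}$ denotes the matrix unit sending $e_j$ to $e_i$.

By a \emph{node} we mean a pair of distinct points in a fiber of $f$. Let $\Sigma$ be a set of nodes over distinct points of $Y$. Identifying the two points of each node gives a good cover whose trace zero module has degree $-|\Sigma|$. We denote its bundle $\ST$ by $\ST_\Sigma$. It coincides with $\ST_0$ away from the nodes. At a node joining the sheets $0$ and $j$ we have $\theta=z(e_j-e_0)$ and $h=z^2$, and $\ker \Pi$ is spanned by the $e_l$ with $l\neq0,j$. By Lemma \ref{localT}, a matrix $s=(s_{il})$ of Laurent series belongs to $\ST_\Sigma$ there if and only if
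\begin{enumerate}
\item[(N1)] for $l\neq j$, the column $l$ is regular and $s_{jl}(0)=0$;
\item[(N2)] the column $j$ has a pole of order at most two, and the coefficient of $z^{-2}$ in it is a multiple of $e_j-e_0=2e_j+\sum_{i\neq0,j}e_i$.
\end{enumerate}
We call this lattice, and also its image modulo scalars, the \emph{nodal lattice}. Both have degree $2$ relative to the lattice of regular sections.
\end{noname}

\begin{noname}\label{limits}
Let $\SF_0$ be $\ST_0$ or $\SN_0$, and accordingly let $\fg$ be $\mathfrak{gl}(U)$ or $\mathfrak{pgl}(U)$. A \emph{modification} of $\SF_0$ is a vector bundle obtained by replacing, at finitely many points, the lattice $\fg[[z]]$ by another lattice in $\fg((z))$.

We call a lattice $L$ at $y$ a \emph{$\delta$-limit} if it has the following property. Let $\SF$ be any modification with lattice $L$ at $y$ and $H^1(\SF)=0$. Then there are $\delta$ nodes, over distinct points where $\SF$ is not modified, such that $H^1$ still vanishes after we undo the modification at $y$ and insert the $\delta$ nodal lattices.

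For subspaces $W_2\subset W_1\subset\fg$ put
\[
L(W_1,W_2)=\fg[[z]]+z^{-1}W_1+z^{-2}W_2 .
\]
By semicontinuity, the flags for which this lattice is a $\delta$-limit form a closed subset of the flag variety.

To find such flags we use a model on the affine line, with coordinate $w$. Let $h_1,\dots,h_r\in k[w]$ be monic polynomials whose product $H$ has $\delta$ roots, all simple. Let $M$ be the $k[w]$-module of matrices over $k(w)$ which satisfy (N1) and (N2), for the index $j$, at the roots of $h_j$ and are regular at the other points of $\mathbb A^1$. If $\fg=\mathfrak{pgl}(U)$, replace $M$ by its image modulo scalars. We say that $v\in\fg$ \emph{occurs in order $m$} if $M$ has an element with expansion $w^{-m}(v+O(1/w))$ at infinity. These vectors form a subspace, which decreases with $m$.
\end{noname}

\begin{lemma}\label{collision}
Let $W_2\subset W_1\subset W_0=\fg$ be subspaces with $\dim W_1+\dim W_2=2\delta$, such that every vector of $W_m$ occurs in order $m$. Then $L(W_1,W_2)$ is a $\delta$-limit.
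\end{lemma}

\begin{Proof}
Choose a basis $v_\mu$ of $\fg$ adapted to the flag, let $m_\mu$ be the largest $m$ with $v_\mu\in W_m$, and choose $s_\mu=w^{-m_\mu}(v_\mu+O(1/w))$ in $M$. The determinant of the $s_\mu$ lies in $\det M=H^{-2}k[w]$ and vanishes to order exactly $\sum m_\mu=2\delta$ at infinity. So it is a nonzero constant times $H^{-2}$, and the $s_\mu$ are a basis of $M$.

Let $\xi_1,\dots,\xi_\delta$ be the roots of $H$, and put $H_t=\prod(z-t\xi_i)$. On $Y\times\operatorname{Spec}k[[t]]$, near $y$, consider
\[
\widetilde s_\mu=t^{-m_\mu}s_\mu(z/t).
\]
These belong to $H_t^{-2}\fg[z,t]$, their determinant is a nonzero constant times $H_t^{-2}$, and $\widetilde s_\mu$ reduces to $z^{-m_\mu}v_\mu$ modulo $t$. So they generate a free module which coincides with $\SF_0$ outside $H_t=0$. On the closed fiber it gives $L(W_1,W_2)$. On the generic fiber it gives the nodal lattices at the points $z=t\xi_i$.

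Given $\SF$ as in \ref{limits}, glue this module to the constant family with fiber $\SF|_{Y\setminus y}$. We obtain a vector bundle with closed fiber $\SF$, so $H^1$ vanishes on its generic fiber. That fiber corresponds to a $k((t))$-point of the variety parametrizing $\delta$ nodes over distinct unmodified points. By semicontinuity $H^1$ also vanishes at some $k$-point of this variety.
\end{Proof}

\begin{noname}\label{types}
Put $V_j=U/ke_j$ and denote by $[v]_j$ the class of $v\in U$ in $V_j$. An endomorphism having all of $e_0,\dots,e_r$ as eigenvectors is scalar. Comparing dimensions, we get an isomorphism
\begin{equation}\label{columns}
\mathfrak{pgl}(U)\simeq V_0\oplus\dots\oplus V_r,\qquad s\mapsto\textstyle\sum_j[s(e_j)]_j .
\end{equation}
The matrix whose only nonzero column is $v$, in position $j$, corresponds to $[v]_j-[v]_0$. In particular $E_{jj}$ corresponds to $-[e_j]_0$, and the diagonal matrices correspond to $V_0$. We consider two types of flags $W_2^-\subset W_2\subset W_1$ in $\mathfrak{pgl}(U)$.

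\smallskip
\noindent\emph{Type A.} Here $\delta=r$. Given distinct $x_0,\dots,x_r\in k$, put $v_j=\sum_{i\neq j}[e_i]_j/(x_i-x_j)$ and
\[
W_1=V_0\oplus kv_1\oplus\dots\oplus kv_r,\qquad W_2^-=0,\qquad W_2=kv_0 .
\]
\emph{Type B.} Here $r\geq3$ and $\delta=r+1$. Given $b,c\in\{2,\dots,r\}$, not necessarily distinct, put
\[
W_1=V_0\oplus V_1,\qquad W_2^-=\big\langle[e_1]_0,\ [e_0]_1,\ [e_b]_1-[e_b]_0\big\rangle,\qquad W_2=W_2^-+k[e_c]_0 .
\]
In both types $\dim W_1+\dim W_2=2\delta$, and $W_2^-$ has codimension one in $W_2$.
\end{noname}

\begin{proposition}\label{twolimits}
For a flag of type A or B the following hold.
\begin{enumerate}
\item The lattice $L(W_1,W_2)$ is a $\delta$-limit for $\SN_0$.
\item There is a $\delta$-limit for $\ST_0$ whose scalar part is $z^{-1}k[[z]]\cdot\id$ and whose image modulo scalars is $L(W_1,W_2^-)$.
\end{enumerate}
\end{proposition}

\begin{Proof}
By (N1) and (N2), the module $M$ contains $(h_i/h_j)E_{ij}$ for $i\neq j$, it contains $E_{jj}/h_j$, and for every root $\xi$ of $h_j$ it contains
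\[
\gamma_\xi=\frac1{(w-\xi)\,h_j(w)}\Big(2E_{jj}+\sum_{i\neq j}\frac{h_i(w)}{h_i(\xi)}E_{ij}\Big).
\]
For (2) it is enough to find a $\delta$-limit $L(\widetilde W_1,\widetilde W_2)$ in which $\widetilde W_1$ is the inverse image of $W_1$ in $\mathfrak{gl}(U)$ and $\widetilde W_2$ maps isomorphically onto $W_2^-$.

\emph{Type A.} Take $h_j=w-w_j$ with $w_j=1/(x_j-x_0)$. The elements above show that every matrix occurs in order $0$, and that the diagonal matrices and the $r$ matrices $\sum_{i\neq j}E_{ij}/(w_j-w_i)$ occur in order $1$. Since
\[
\frac1{w_j-w_i}=(x_j-x_0)^2\Big(\frac1{x_i-x_j}-\frac1{x_0-x_j}\Big),
\]
the $j$-th of these matrices corresponds to $(x_j-x_0)^2v_j$ modulo $V_0$. So the space $\widetilde W_1$, of dimension $2r$, occurs in order $1$, and Lemma \ref{collision} gives (2) with $\widetilde W_2=0$. Moreover
\[
\sum_jE_{jj}/(w-w_j)=w^{-1}\id+w^{-2}\sum_jw_jE_{jj}+O(w^{-3}).
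\]
Hence, modulo scalars, $v_0=\sum_j w_j[e_j]_0$ occurs in order $2$. Lemma \ref{collision} gives (1).

\emph{Type B.} Take $h_1=(w-\xi)(w-\xi')$ and $h_j=w-w_j$ for $j\geq2$. The matrices $E_{jj}$ and $E_{i1}$ occur in order $1$, and they span $\widetilde W_1$, of dimension $2r-1$. The $E_{ij}$ with $i,j\geq2$ occur in order $0$, and so does $E_{1j}$, by means of $\gamma_{w_j}$. The elements $E_{11}/h_1$, $\gamma_\xi$ and $\gamma_{\xi'}$ show that the three matrices whose only nonzero column is the first, and equals
\begin{equation}\label{three}
e_1,\qquad\sum_{i\geq2}\frac{e_i}{\xi-w_i},\qquad\sum_{i\geq2}\frac{e_i}{\xi'-w_i},
\end{equation}
occur in order $2$. They are independent because $r\geq3$. So Lemma \ref{collision} applies to $\widetilde W_1$ and their span.

Modulo scalars, the element $E_{11}/(w-\xi)+\sum_{j\geq2}E_{jj}/(w-w_j)$ shows that $\sum_{j\geq2}w_j[e_j]_0$ also occurs in order $2$. It is independent of the images of the three matrices, since the last two vectors of \eqref{three} are independent in $V_1$ and the $w_j$ are not all equal. So Lemma \ref{collision} applies to $W_1$ and the span of these four vectors.

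Now let $\xi\to w_b$ and $\xi'\to\infty$. The span of \eqref{three} tends to $\langle e_1,e_b,e_0\rangle$, and the corresponding space of matrices maps isomorphically onto $W_2^-$. This proves (2). Letting afterwards $w_c\to1$ and $w_j\to0$ for $j\neq c$ proves (1).
\end{Proof}

Let $\SF$ be a vector bundle, $p\in Y$ a point and $s$ a vector in the fiber of $\SF$ at $p$. We denote by $\SF\langle s\rangle$ the sheaf of sections of $\SF$ whose value at $p$ is a multiple of $s$. Thus $\SF\langle0\rangle=\SF(-p)$.

\begin{lemma}\label{NtoT}
Let $Y$ be an elliptic curve, let $p,y_1,\dots,y_\kappa$ be distinct points, and let $s\in\ST_0|_p$ be either zero or nonscalar. At each $y_i$ choose a numbering of the sheets and a flag as in \ref{types}, all of the same type. Let $\SN'$ be the modification of $\SN_0$ with lattice $L(W_1,W_2^-)$ at $y_1$ and $L(W_1,W_2)$ at $y_2,\dots,y_\kappa$. If $H^1(\SN'\langle s\rangle)=0$, there is a set $\Sigma$ of $\kappa\delta$ nodes, none of them over $p$, with $H^1(\ST_\Sigma\langle s\rangle)=0$.
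\end{lemma}

\begin{Proof}
Apply Proposition \ref{twolimits}(1) at $y_2,\dots,y_\kappa$ in turn. We obtain a modification $\SN''$, with $(\kappa-1)\delta$ nodal lattices and the original lattice at $y_1$, such that $H^1(\SN''\langle s\rangle)=0$. Let $\ST''$ be the modification of $\ST_0$ with the same nodes and with the lattice of Proposition \ref{twolimits}(2) at $y_1$. There is an exact sequence
\[
0\to\SO_Y(y_1-p)\to\ST''\langle s\rangle\to\SN''\langle s\rangle\to0 .
\]
The first term has no cohomology, so $H^1(\ST''\langle s\rangle)=0$. It remains to use that the lattice at $y_1$ is a $\delta$-limit.
\end{Proof}

\section{Covers of elliptic curves}\label{sec.elliptic}

We keep the assumption $n\geq3$. To distinguish divisors from sums in the group law, we write $(u)$ for the divisor of a point $u$ when both appear.

\begin{proposition}\label{center}
For every $d\geq1$ there is a connected good cover of an elliptic curve with $\deg\SE=-d$ and $H^1(\ST)=0$.
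\end{proposition}

\begin{Proof}
Let $\rho\colon Y'\to Y$ be an isogeny of elliptic curves with kernel $G$ of order $r$. Take $C=Y\sqcup Y'$, with $Y$ as sheet $0$, and let $\Sigma$ consist of one node, joining $q\in Y'$ to $\rho(q)\in Y$. An endomorphism $s$ of $\SE_0=\rho_*\SO_{Y'}$ is described by functions $s_a$ on $Y'$, for $a\in G$, where $s_a(u)$ is the coefficient of $e_{u+a}$ in $s(e_u)$. By (N1) and (N2) we have $\ST_\Sigma=\rho_*\SG$, where $\SG$ is obtained from
\[
\SO_{Y'}((q))\oplus\bigoplus_{a\neq0}\SO_{Y'}\big((q)-(q-a)\big)
\]
by adjoining at $q$ the local section $z^{-2}(2,1,\dots,1)$.

Let $\eta\in\Pic^0Y'$. The summands of degree $0$ are pairwise nonisomorphic. So a nonzero map from the direct sum to $\eta$ is the projection onto one of them, followed by an isomorphism. Such a map does not extend to $\SG$, because no coordinate of $(2,1,\dots,1)$ is zero. By Serre duality $H^1(\SG\otimes\eta^{-1})=0$. Therefore $H^1(\ST_\Sigma\otimes\eta')=0$ for every $\eta'\in\Pic^0Y$.

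Now pull the cover back by an isogeny $\psi\colon Y_1\to Y$ of degree $d$. As $\psi_*\SO_{Y_1}$ is a sum of line bundles of degree $0$, we have $H^1(\psi^*\ST_\Sigma)=0$. The new cover is connected, since every component of $Y'\times_YY_1$ has a point over $q$ and so meets the sheet $0$.
\end{Proof}

\begin{noname}\label{cyclic}
In the next two propositions $C$ is an elliptic curve, $G\subset C$ is a cyclic subgroup of order $n$, identified with $\ZZ/n$, and $f\colon C\to Y=C/G$ is the quotient. Let $V$ be the vector space generated by symbols $\epsilon_a$, for $a\in G\setminus\{0\}$, with the single relation $\sum\epsilon_a=0$. It has dimension $n-2$. By \eqref{columns},
\[
\SN_0=f_*(V\otimes\SO_C),
\]
where $[e_{u+a}]_u$ corresponds to the vector $\epsilon_a$ at the point $u\in C$.
\end{noname}

\begin{proposition}\label{odd}
Let $n$ be odd. There is a good cover of an elliptic curve, with $\deg\SE=-r^2/2$ and \'etale over a point $p$, such that $H^1(\ST(-p))=0$.
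\end{proposition}

\begin{Proof}
Put $\kappa=r/2$ and choose a cyclic subgroup $\Gamma\subset C$ of order $n\kappa$ containing $G$. For an injective function $x\colon\Gamma\to k$ and $u\in\Gamma$, put
\[
v_u=\sum_{a\in G\setminus\{0\}}\frac{\epsilon_a}{x_{u+a}-x_u}\in V\setminus\{0\}.
\]
Let $\SV_x$ be the sheaf of $V$-valued functions on $C$ which are regular outside $\Gamma$ and have at most a simple pole at each $u\in\Gamma$, with residue in $kv_u$. It has rank $n-2$ and degree $n\kappa$.

For general $x$ the vectors $v_u$ span $V$. Indeed, take $x_i=t^{-i}$ for $i=0,\dots,n-1$ in $G$ and let $t\to0$. Then $x_jv_j$ tends to $-(\epsilon_{-1}+\dots+\epsilon_{-j})$, and for $j=1,\dots,n-2$ these limits form a basis.

We claim that $\SV_x$ is semistable for general $x$. Suppose not. Over a dense open subset of the affine space of functions $x$, the maximal destabilizing subbundles $\SSS_x$ form a family. The map $x\mapsto\det\SSS_x$ goes from a rational variety to $\Pic C$, so it is constant. Translation by an element of $\Gamma$ carries $\SV_x$ to the bundle associated with the translated function. So $\det\SSS_x$ is invariant under $\Gamma$, and therefore $n\kappa$ divides $\deg\SSS_x$. This degree is positive, so the nonzero bundle $\SQ=\SV_x/\SSS_x$ has degree at most $0$. It is generically generated by the image of $V\otimes\SO_C$, hence it is trivial. We obtain a nonzero map $\SV_x\to\SO_C$, that is, a nonzero linear form on $V$ vanishing on all the $v_u$. This contradiction proves the claim.

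Fix a general $x$ and representatives $q_1,\dots,q_\kappa$ of $\Gamma/G$. Let $\SV^-\subset\SV_x$ be the subsheaf of functions regular at $q_1$. Since $n\kappa=(n-2)(\kappa+1)+1$, the slope of $\SV^-$ is $\kappa+1$. A subbundle of larger slope would have rank $m<n-2$ and slope at least $\kappa+1+1/m$, so it would destabilize $\SV_x$. Hence $\SV^-$ is semistable, and $\SV'=\SV^-(\sum_i(q_i))$ is semistable of slope $2\kappa+1=n$. The map $f^*\colon\Pic^1Y\to\Pic^nC$ is surjective, so by \ref{elliptic} we have $H^1(\SV'\otimes f^*\SO_Y(-p))=0$ for general $p\in Y$.

Finally, $f_*\SV'$ is the bundle $\SN'$ of Lemma \ref{NtoT} for flags of type A at the points $y_i=f(q_i)$, with sheet $0$ passing through $q_i$. That lemma, with $s=0$, gives the desired cover, with $\kappa r=r^2/2$ nodes.
\end{Proof}

\begin{proposition}\label{even}
Let $n\geq4$ be even, let $I$ be a set with $n$ elements and let $s$ be a nonscalar endomorphism of $k^I/k$. There are a good cover of an elliptic curve, with $\deg\SE=-(r^2-1)/2$ and \'etale over a point $p$, and a bijection from its fiber over $p$ to $I$, such that $H^1(\ST\langle s\rangle)=0$.
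\end{proposition}

\begin{Proof}
Let $p$ be the origin of $Y$ and let $P$ be the divisor $f^*p$, whose support is $G=\ZZ/n$. Derivatives and residues on $C$ are taken with respect to a fixed invariant differential.

\emph{Step 1: the bijection.} Given a bijection $\lambda\colon G\to I$, write $s(e_j)=\sum_is_{ij}e_i$ with $i,j\in G$. The $s_{ij}$ are determined up to adding a constant depending on $j$. Put
\[
\Phi_u(\lambda)=s_{u+n/2+1,\,u}-s_{u+n/2,\,u},\qquad u\in G .
\]
We claim that for some $\lambda$ these numbers are not all equal. Otherwise $\Phi_0(\lambda\varsigma)=\Phi_0(\lambda)$ for all $\lambda$, where $\varsigma$ is the cycle $u\mapsto u+1$. Also $\Phi_0(\lambda\tau)=-\Phi_0(\lambda)$, where $\tau$ exchanges $n/2$ and $n/2+1$. The permutation $\varsigma\tau$ has odd order $n-1$, so $\Phi_0$ is identically zero. Then every $e_j$ is an eigenvector of $s$ and $s$ is scalar, a contradiction.

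Fix such a $\lambda$. The residues of the functions in $H^0(\SO_C(P))$ are subject only to the condition that their sum be zero. So the linear form
\[
\beta(\phi)=\sum_{u\in G}\Phi_u\res_u\phi
\]
on $H^0(\SO_C(P))$ is nonzero.

\emph{Step 2: the limit bundle.} Put $\kappa=n/2-1$. Choose general points $q_1,\dots,q_\kappa\in C$ and put $q_{-m}=q_m+m$, where $m$ is regarded as an element of $G$. Thus $q_a$ is defined for all $a\in G\setminus\{0,n/2\}$. Let $\Theta=\sum_a(q_a)$, a divisor of degree $n-2$. Define elements of $G$ by
\[
b_1=2,\qquad (b_m,c_m)=(m+1,\,1-m)\ \text{ if }1<m<\kappa,\qquad b_\kappa=c_\kappa=1\ \text{ if }\kappa>1 .
\]
Neither $b_m$ nor $c_m$ equals $0$ or $m$. At $y_m=f(q_m)$ take the flag of type B in which the sheets $0,1,b,c$ pass through $q_m$, $q_{-m}$, $q_m+b_m$, $q_m+c_m$. At $y_1$ only $W_2^-$ is used, so $c_1$ is not needed. Since $\kappa n=(r^2-1)/2$, it suffices by Lemma \ref{NtoT} to show that $H^1(\SN'\langle s\rangle)=0$ for some such choice of the points.

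The dual of this space is $\operatorname{Hom}(\SN'\langle s\rangle,\SO_Y)$. Describe a homomorphism by its values $\phi_a$ on the vectors $\epsilon_a$. Then the dual space consists of the families $(\phi_a)_{a\in G\setminus\{0\}}$ in $H^0(\SO_C(P))$, with $\sum\phi_a=0$, such that
\begin{enumerate}
\item[(a)] every $\phi_a$ vanishes on $\Theta$;
\item[(b)] $\phi_a'(q_a)=0$ for $a\neq n/2$;
\item[(c)] $\phi'_{b_m}(q_m)=\phi'_{b_m-m}(q_{-m})$ for $1\leq m\leq\kappa$;
\item[(d)] $\phi'_{c_m}(q_m)=0$ for $2\leq m\leq\kappa$;
\item[(e)] $\sum_{u\in G}\sum_as_{u+a,u}\res_u\phi_a=0$.
\end{enumerate}
Here (a) comes from $W_1$, conditions (b) and (c) from $W_2^-$, condition (d) from the last generator of $W_2$, and (e) from the lattice at $p$.

Translating all the $q_m$ by $x\in C$ changes the class of $P-\Theta-(q_a)-(q_{a'})$ by $-nx$. So, the points being general, none of these classes of degree $0$ is trivial. Hence the functions in $H^0(\SO_C(P-\Theta))$ whose derivative vanishes at a given point of $\Theta$ form a line, and the lines given by two distinct points are distinct.

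\emph{Step 3: the case $n\geq6$.} By (b) and (d), $\phi_1'$ vanishes at $q_1$ and at $q_\kappa$, so $\phi_1=0$. Then (c) for $m<\kappa$, together with (b), gives $\phi_2=\dots=\phi_\kappa=0$. In the same way (d) for $1<m<\kappa$ gives $\phi_{1-m}=0$, and (c) for $m=\kappa$ gives $\phi_{1-\kappa}=0$. Only $\phi_{n/2}$ and $\phi_{-\kappa}=\phi_{n/2+1}$ remain. They are opposite, and they are multiples of a generator $\psi$ of the line $H^0(\SO_C(P-\Theta-(q_{-\kappa})))$. By (e) the whole family vanishes if $\beta(\psi)\neq0$.

Now translate all the $q_m$ by a point of $C[n]$. This preserves the conditions of generality used above, and it moves the line $k\psi\subset H^0(\SO_C(P))$ by an element of the theta group. By \ref{elliptic} the lines so obtained span $H^0(\SO_C(P))$. So $\beta(\psi)\neq0$ for one of these translations.

\emph{Step 4: the case $n=4$.} Write $q=q_1$, so that $q_{-1}=q+1$. By (a) and (b), each of $\phi_1$ and $\phi_3$ lies in a line, and $\phi_2=-\phi_1-\phi_3$. Condition (c) reads $\phi_3'(q)=-\phi_1'(q+1)$, which is a nontrivial relation. So the solutions of (a), (b), (c) form a line. Condition (e) reads
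\[
\alpha(\phi_1)+\beta(\phi_3)=0,\qquad\text{where}\quad\alpha(\phi)=\sum_{u\in G}(s_{u+1,u}-s_{u+2,u})\res_u\phi .
\]
It suffices to exhibit, for general $q$, a solution of (a), (b), (c) which violates it.

Let $\zeta$ be a primitive fourth root of unity. The space $H^0(\SO_C(P))$ has a basis $1,F_1,F_2,F_3$ with $F_j(u+1)=\zeta^jF_j(u)$, and each $F_j$ has simple poles at all points of $P$. Put $F=(F_1,F_2,F_3)$ and $D=F(q+1)-F(q)$. The functions
\[
\phi_1(u)=\det\big(D,F'(q),F(u)-F(q)\big),\qquad\phi_3(u)=\det\big(D,F'(q+1),F(u)-F(q)\big)
\]
give a solution. As $\alpha$ and $\beta$ vanish on constants,
\begin{equation}\label{quartic}
\alpha(\phi_1)+\beta(\phi_3)=\sum\pm(\zeta^i-1)\big(\alpha(F_l)+\zeta^j\beta(F_l)\big)F_i(q)F_j'(q),
\end{equation}
where the sum runs over the permutations $(i,j,l)$ of $(1,2,3)$.

The six functions $F_iF_j'$ are linearly independent. Indeed, distinct pairs $\{i,j\}$ give distinct eigenvalues $\zeta^{i+j}$ for the translation. Moreover $F_i'/F_i$ and $F_j'/F_j$ are not proportional, since both have residue $-1$ along $P$ and $F_i/F_j$ is not constant. If \eqref{quartic} vanished for all $q$, we would therefore have $\alpha(F_l)+\zeta^j\beta(F_l)=0$ for each $l$ and both values $j\neq l$. This would force $\beta=0$, contrary to Step 1.
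\end{Proof}

\section{Smoothing}\label{sec.smoothing}

We first assemble the covers of Section \ref{sec.elliptic}.

\begin{theorem}\label{dominance}
Let $g\geq1$, $n\geq2$ and $2d>r^2(g-1)$. Then there is a dense open subset of $\mathfrak B$ whose points are trace zero modules of smooth irreducible, simply branched covers.
\end{theorem}

\begin{Proof}
We construct a cover as in Proposition \ref{reduction}. If $n=2$, take a double cover of a smooth curve $Y$ branched over a general divisor $B$ of degree $2d\geq g$. By Lemma \ref{localT} we have $\ST=\SO_Y(B)$, which is nonspecial.

For $n\geq3$ we glue good covers $X'\to Y'$ and $X''\to Y''$ as follows. Identify smooth points of $Y'$ and $Y''$ over which the covers are \'etale to a single point $p$, and identify the two fibers by a bijection. The result is a good cover of $Y'\cup Y''$, which is connected if $X'$ is connected. Its bundle $\ST$ restricts to the bundles $\ST'$ and $\ST''$ of the two covers. Let $s\in\ST'|_p$ be the value of a global section of $\ST'$, and suppose that
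\begin{equation}\label{glue}
H^1(\ST')=0\quad\text{and}\quad H^1(\ST''\langle s\rangle)=0 .
\end{equation}
Then $H^1(\ST'')=0$ and $H^0(\ST'')$ maps onto $\ST|_p/ks$. So $H^0(\ST')\oplus H^0(\ST'')$ maps onto $\ST|_p$, and the Mayer--Vietoris sequence gives $H^1(\ST)=0$.

Let $n$ be odd. The integer $d_1=d-(g-1)r^2/2$ is positive. Start with the cover given by Proposition \ref{center} for $d_1$, and attach to it $g-1$ copies of the cover of Proposition \ref{odd}. At each step \eqref{glue} holds with $s=0$.

Let $n$ be even. The integer $d_1=d-(g-1)(r^2-1)/2$ satisfies $2d_1\geq g$. Start again with the cover given by Proposition \ref{center} for $d_1$. Suppose that $j\leq g-2$ covers from Proposition \ref{even} have been attached, and that the resulting cover $X'\to Y'$ has $H^1(\ST')=0$. Then
\[
h^0(\ST')=\chi(\ST')=2d_1+j(r^2-1)-jr^2=2d_1-j\geq2 .
\]
By Lemma \ref{localT}, the only global sections of $\ST'$ which are generically scalar on every component are the constant multiples of the identity. So some section has a nonscalar value $s$ at a smooth point $p$ over which the cover is \'etale. Attach at $p$ the cover that Proposition \ref{even} provides for $s$, using the bijection given there. Then \eqref{glue} holds, and we can continue until $j=g-1$.

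In both cases we obtain a connected good cover of a nodal curve of arithmetic genus $g$ with $\deg\SE=-d$ and $H^1(\ST)=0$.
\end{Proof}

\begin{Proof} (of Theorems \ref{main.0} and \ref{dominance.0})
Suppose that $2d>r^2(g-1)$. By Theorem \ref{dominance}, Lemma \ref{closure} applies to every point of $\mathfrak B$. So every rope of type $(g,n,d)$ is smoothable.

Conversely, suppose that every rope of type $(g,n,d)$ is smoothable. Then $p_a\geq0$, and $\mathfrak R\to\mathfrak C$ has image in the boundary of $\mathfrak M$, which has dimension at most $3p_a-4$. This morphism is fully faithful on $k$-points, so $\dim\mathfrak R\leq3p_a-4$. By \eqref{dimR} this means $2d>r^2(g-1)$.

Hence, if $2d\leq r^2(g-1)$, the smoothable ropes form a proper closed subset of the irreducible stack $\mathfrak R$. In that case, by Lemma \ref{closure}, the trace zero modules of smooth connected covers are not dense in $\mathfrak B$.
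\end{Proof}

\begin{Proof} (of Theorem \ref{ribbons.0})
Suppose that $0\neq h\in H^0(\SE^{-2})$ and $\SE\not\simeq\SO_Y$. Then $\deg\SE\leq0$ and $H^0(\SE)=0$. So $\theta^2=h$ defines a connected good double cover of $Y$ with trace zero module $\SE$. By Lemmas \ref{smoothcover} and \ref{closure}, every ribbon with conormal bundle $\SE$ is smoothable.

Conversely, let $\SY$ be a smoothing of a ribbon $\WY$, and let $t$ be a local parameter on the base at the special point. After a base change whose ramification index is divisible by the multiplicities of the special fiber of the normalization, we may assume that the normalization $\nu\colon\SX\to\SY$ has reduced special fiber $X$. The curve $X$ is connected, $\chi(\SO_X)=\chi(\SO_{\WY})$, and $X\to\WY$ factors through a finite flat map $\pi\colon X\to Y$.

The sheaf $\SQ=\nu_*\SO_{\SX}/\SO_{\SY}$ is annihilated by a power of $t$. The snake lemma for multiplication by $t$ gives an exact sequence
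\[
0\to\ker(t|_{\SQ})\to\SO_{\WY}\to\pi_*\SO_X\to\SQ/t\SQ\to0 .
\]
So $\ker(t|_{\SQ})=\SE$, and $\SQ/t\SQ$ is the trace zero module $\SE'$ of $\pi$. The two have the same length at the generic point of $Y$ and the same Euler characteristic. Hence $\pi$ is a double cover and $\deg\SE'=\deg\SE$. Let $m\geq0$ be the largest integer with $t^m\SQ\neq0$. Multiplication by $t^m$ induces a nonzero map $\SE'\to\SE$, which must be an isomorphism. Since $X$ is reduced, $H^0(\SE^{-2})\neq0$. Since $X$ is also connected, $\SE\not\simeq\SO_Y$.
\end{Proof}

The smoothings can be carried out inside projective space under the usual nonspeciality assumption.

\begin{cor}
Let $\WY\subset\PP^N$ be a rope of type $(g,n,d)$, with $g\geq1$ and $2d>(n-1)^2(g-1)$. If $H^1(\SO_{\WY}(1))=0$, then $\WY$ is a flat limit of smooth irreducible curves in $\PP^N$.
\end{cor}

\begin{Proof}
Take a smoothing given by Theorem \ref{main.0}. Since $H^2(\SO_{\WY})=0$, the line bundle $\SO_{\WY}(1)$ extends to the family after an \'etale base change. Since $H^1(\SO_{\WY}(1))=0$, so do the $N+1$ sections that define the embedding. Over a neighborhood of the special point of the base they define a closed immersion of the family.
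\end{Proof}

We end with the first cases of Theorem \ref{main.0}.

\begin{cor}
Let $Y$ be a smooth irreducible projective curve of genus $g\geq1$, and let $\WY$ be a rope over $Y$ with conormal bundle of degree $-d$. Then $\WY$ is smoothable in each of the following cases:
\begin{enumerate}
\item $g=1$, the multiplicity is arbitrary, and $d\geq1$;
\item $\WY$ is a ribbon and $d\geq g/2$;
\item $\WY$ has multiplicity three and $d\geq2g-1$.
\end{enumerate}
None of these bounds on $d$ can be lowered.\hfill$\square$
\end{cor}

\end{document}
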